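\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\half}{\tfrac12}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\sc Exact Uncertainty Relations for String Solitons}\\[10pt]
Claude. Autonomous unpublished manuscript\\[20pt]
{\sc Abstract}
\end{center}
The $\sigma$-model couplings giving the position and velocity of a D-particle were proposed by Lizzi and Mavromatos as a quantum phase space, with a generalized uncertainty principle estimated in perturbation theory. We obtain exact uncertainty relations for this phase space, with optimal constants. The inputs are the BPS spectrum and the requirement that the quantum couplings transform like a world-line. For the type IIA D-particle, of mass $M=1/(g_s\sqrt{\alpha'})$, we prove that in every state the sum of the nine position variances obeys
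$(\Delta y)^2\ge 2/M^2+(1+\sqrt{305}/6)^2/\la p^2\ra$.
Neither constant can be increased. There is thus a minimal length $\sqrt2\,g_s\sqrt{\alpha'}$, although any eight coordinates can be made arbitrarily sharp together. The first correction to the Heisenberg relation is quartic in the momentum spread, and we compute it. We also determine the minimal length for a massive particle of arbitrary spin in any dimension.

\newpage

\section{Introduction}

String theory is expected to limit the accuracy with which a point of space can be specified. For fundamental strings the limit is usually expressed by a generalized uncertainty principle, inferred from high-energy scattering \cite{ven}. D-particles reach shorter distances \cite{dkps,liyoneya}. They also allow the question to be asked more precisely, because the position of a D-particle is a coupling constant of the world-sheet theory.

Lizzi and Mavromatos \cite{lm} proposed to treat the couplings $y_i$ and $u_i$ of the logarithmic recoil operators \cite{kmw} as a phase space, quantized by the sum over world-sheet genera. Keeping pinched surfaces, and ignoring the fermionic sector, they found a canonical commutator at leading order. At the next order they argued for a relation of the form
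\be
\Delta y_i\,\Delta p_i\ \ge\ \frac{\hbar}{2}\left(1+O(\alpha_s')\,(\Delta p_i)^2+\dots\right),
\qquad \alpha_s'\equiv g_s^2\alpha' ,
\label{old}
\ee
with an undetermined coefficient. They also suggested that the fermions would bring in spin, and that systems of branes might obey uncertainty relations among the coordinates alone. Mavromatos and Szabo \cite{ms} extended the perturbative analysis to several D-particles. They obtained correlations between different directions for pairs of branes, and a minimal width $g_s^{\eta/2}\sqrt{\alpha'}$ in which the exponent $\eta$ is a free parameter.

Recoil is now much better understood. The annulus divergences disappear once the collective coordinates are quantized, either in the world-line formalism \cite{cen} or in string field theory \cite{ss}. The Poisson algebra of translations and boosts has been computed in open string field theory \cite{bef}. These works do not determine the uncertainty relations.

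In this paper we determine them for a single D-particle, to all orders in the velocity and in $g_s$. We do not evaluate the sum over genera. We use its symmetries, which leave only one candidate for the operators $y_i$, and we then solve the resulting variational problems. Set $\hbar=1$, $(\Delta y)^2=\sum_i(\Delta y_i)^2$ and $(\Delta p)^2=\sum_i(\Delta p_i)^2$. Our main result is that every state of the type IIA D-particle satisfies
\be
(\Delta y)^2\ \ge\ 2\,\alpha_s'+\frac{c^2}{\la p^2\ra},\qquad c=1+\frac{\sqrt{305}}{6},
\label{main}
\ee
where $p$ is the spatial momentum, and that both constants are optimal. In the rest frame of the wave packet $\la p^2\ra=(\Delta p)^2$. In that frame the optimal relation at small $\Delta p$ is
\be
\Delta y\,\Delta p\ \ge\ \frac92\left(1+\frac{2}{81}\,\alpha_s'^2(\Delta p)^4+O\big(\alpha_s'^3(\Delta p)^6\big)\right).
\label{small}
\ee
The scale $\alpha_s'$ of (\ref{old}) is therefore confirmed, but the quadratic term is absent. The number $2$ in (\ref{main}) is a special case of a general formula, equation (\ref{minlength}) below, valid for any spin and any dimension.

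The operator selected by symmetry is not new. It is the covariant centre of inertia of Pryce \cite{pryce,jm}, whose components do not commute. Non-commuting coordinates are also familiar from superparticles \cite{super}. The algebra of the covariant centre was recently re-examined in \cite{tc}, where no localization theorem is claimed. Indeed the commutator does not immediately give a minimal length, since its expectation value can vanish. A minimal length of the order of M{\o}ller's radius \cite{moller} was proposed by Lusanna, who also noted the analogy with strings \cite{lusanna}. Sharp relativistic uncertainty relations are known in four dimensions for low spin, with the spread defined by the charge or energy density \cite{bb}. To our knowledge, the bounds (\ref{main}), (\ref{small}) and (\ref{minlength}) have not been obtained before.

The article is organized as follows. Section 2 describes the couplings and states our two inputs. In section 3 we construct the quantum phase space and show that it is unique. Section 4 derives the minimal length for arbitrary spin. In section 5 we prove (\ref{main}) and (\ref{small}), and section 6 contains our conclusions. The necessary $Spin(9)$ matrices are worked out in the appendix.

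\section{D-particle Couplings in the $\sigma$-model}

\subsection{Couplings and World-Lines}

A free D-particle in $d$ flat space dimensions is described by the conformal boundary condition
\be
X^i=y_i+u_iX^0,\qquad \partial_n\big(X^0-u_iX^i\big)=0,\qquad i=1,\dots,d .
\label{bc}
\ee
To first order in the couplings this is the deformation of the static brane by $\int_{\partial\Sigma}(y_i+u_iX^0)\partial_nX^i$. Up to rescalings of the couplings, the recoil operators of \cite{kmw,lm} reduce to this deformation for $X^0>0$.

A Poincar\'e transformation of the fields $X$ leaves the bulk action invariant on every Riemann surface, and maps (\ref{bc}) to a boundary condition of the same form. Its action on the couplings is thus the same at every genus. A space translation shifts $y_i$. Advancing the origin of time by $t$ gives $\delta y_i=u_it$, which is the Galilean flow of \cite{lm}. Under a boost $\delta X^i=-\theta_iX^0$, $\delta X^0=-\theta_iX^i$, the new time origin meets the world-line at $X^0=\theta_jy_j$, so that
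\be
\delta y_i=u_i\,\theta_jy_j .
\label{boostcl}
\ee

\subsection{The Quantum Theory}

We shall use two statements about the quantum theory. Everything else in the paper is derived from them.

{\it (A) The spectrum.} The states of one particle form a unitary representation of the Poincar\'e group of mass $M$. Its spin space $V$ is a finite-dimensional representation of $Spin(d)$. The type IIA D-particle is a short BPS multiplet \cite{witten,polch}, for which
\be
d=9,\qquad M^{-2}=\alpha_s',\qquad V={\bf 44}\oplus{\bf 84}\oplus{\bf 128}
\ee
at every value of the coupling. Space inversion, combined with world-sheet parity so as to preserve the D-particle charge, is also a symmetry.

{\it (B) The couplings.} The $y_i$ and $u_i$ become symmetric operators which transform as the classical couplings do. That is, $y_i$ is a vector under rotations, is odd under inversion, and satisfies
\be
[y_i,p_j]=i\delta_{ij},\qquad [y_i,E]=iu_i,\qquad
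[y_i,K_j]=\frac i2\,(u_iy_j+y_ju_i).
\label{ward}
\ee
Here $p_j$, $E$ and $K_j$ are the momentum, the energy and the boost generators. All operators are taken to preserve the space $\cal D$ of smooth wave functions with compact support in momentum.

Statement (A) is standard. Statement (B) is our definition of the quantum couplings: it says that they still label a world-line, as in (\ref{bc}). We shall see that the $u_i$ are functions of the momenta, so that all symmetric orderings of (\ref{boostcl}) agree.

\section{The Coupling Constants as an Exact Quantum Phase Space}

We set $M=1$, and restore it in the final formulae. A state is a $V$-valued function $\psi(p)$ with norm $\int d^dp\,|\psi|^2$. The hermitian spin matrices obey
\[
[S_{ij},S_{kl}]=i\left(\delta_{ik}S_{jl}+\delta_{jl}S_{ik}-\delta_{jk}S_{il}-\delta_{il}S_{jk}\right).
\]
We write
\be
r=|p|,\quad E=\sqrt{1+r^2},\quad f=\frac1{E+1},\quad q_i=i\frac{\partial}{\partial p_i},\quad \sigma_i=S_{ij}p_j ,
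\ee
and note that $fr^2=E-1$. In the canonical basis \cite{foldy} the Lorentz generators are
\be
J_{ij}=L_{ij}+S_{ij},\qquad L_{ij}=q_ip_j-q_jp_i,\qquad K_i=\half\{E,q_i\}+f\sigma_i .
\ee

\subsection{Commutators}

Consider Pryce's operator and the velocity
\be
y_i=q_i-f\sigma_i,\qquad u_i=p_i/E .
\label{ydef}
\ee
The only part of (B) which is not evident is the boost relation. With $W_{ij}=p_i\sigma_j-p_j\sigma_i$ we have
\[
[\sigma_i,\sigma_j]=i(r^2S_{ij}+W_{ij}),\qquad
\partial_i(f\sigma_j)=-fS_{ij}-f^2u_i\sigma_j .
\]
It follows that
\be
E\,[y_i,y_j]=i(ES_{ij}+fW_{ij})=-[y_i,\sigma_j].
\label{cancel}
\ee
Since $K_j=\half\{E,y_j\}+\sigma_j$, these two terms cancel in $[y_i,K_j]$, and (\ref{ward}) holds. The phase space algebra is therefore
\be
[y_i,p_j]=i\delta_{ij},\qquad [p_i,p_j]=0,\qquad
[y_i,y_j]=\frac{i}{M^2}\left(S_{ij}+\frac{W_{ij}}{E(E+M)}\right).
\label{algebra}
\ee
In \cite{lm} the momentum is taken proportional to $u_i$. For that variable the exact commutator is
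\be
[y_i,Mu_j]=i\sqrt{1-u^2}\,(\delta_{ij}-u_iu_j).
\ee

\subsection{Uniqueness}

Let $y_i+\xi_i$ be any other solution of (B) for the D-particle. Then $\xi_i$ commutes with the momenta. If $\psi\in\cal D$ vanishes at a point $\bar p$, we can write $\psi=\sum_j(p_j-\bar p_j)\psi_j$ with $\psi_j\in\cal D$, so $\xi_i\psi$ vanishes at $\bar p$ too. Hence $\xi_i$ is multiplication by a smooth matrix $\xi_i(p)$. In particular it commutes with $E$, and $u_i=p_i/E$ as before.

The boost relation now reads
\be
-iE\,\partial_j\xi_i+f\,[\xi_i,\sigma_j]=iu_i\xi_j .
\ee
Along each ray from the origin this is a homogeneous linear differential equation. It is thus enough to show that $\xi_i(0)=0$.

By rotation covariance, $\xi_i(0)$ defines a $Spin(9)$ map ${\bf 9}\otimes V\to V$. Such a map cannot mix tensors with spinors. It vanishes on the tensors, because
\[
{\bf 9}\otimes{\bf 44}={\bf 9}\oplus{\bf 156}\oplus{\bf 231},\qquad
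{\bf 9}\otimes{\bf 84}={\bf 36}\oplus{\bf 126}\oplus{\bf 594}.
\]
On the $\bf 128$ at rest, inversion commutes with rotations and so acts as a scalar. An operator there which is odd under inversion must vanish. Therefore $\xi_i=0$, and (\ref{algebra}) can receive no correction from higher genera or from higher orders in the couplings.

\section{Null Planes and the Minimal Length}

In this section $d\ge2$ and $V$ are arbitrary, and $y_i$ is given by (\ref{ydef}). For $2\le m\le d$ define
\be
\kappa_m=\min_{\chi\in V,\ |\chi|=1}\ \sum_{a=1}^{m-1}(\Delta_\chi S_{am})^2
=\min_{k\in{\mathbb R}^{m-1}}\ \lambda_{\min}\Big[\sum_{a=1}^{m-1}(S_{am}-k_a)^2\Big],
\label{kappa}
\ee
where $\lambda_{\min}$ is the lowest eigenvalue. The two expressions agree because $\la(S-k)^2\ra$ is smallest at $k=\la S\ra$. We shall show that
\be
\inf_\psi\ \sum_{i=1}^m(\Delta y_i)^2=\frac{\kappa_m}{M^2},
\label{minlength}
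\ee
and that the infimum is not attained.

Two simplifications will be used from now on. First, the matrices $f\sigma_i$ are bounded. States with finite variances can therefore be approximated, together with those variances, by states in $\cal D$. Second, a translation makes $\la y_i\ra=0$ without changing the momentum distribution. It is thus enough to bound $\sum_i\|y_i\psi\|^2$ for normalized $\psi\in\cal D$.

\subsection{The Couplings on a Null Plane}

Fix a unit vector $n$. We use the index $n$ for components along it, and $a,b$ for the transverse ones. The world-line (\ref{bc}) crosses the null plane $X^0=n\cdot X$ at the transverse position
\be
z_a=y_a+\frac{p_a}{p^+}\,y_n,\qquad p^+=E-p_n>0 .
\ee
We order the operator as written. The variables $(p^+,p_\perp)\in(0,\infty)\times{\mathbb R}^{d-1}$ are global coordinates on momentum space, and
\be
dp^+\,d^{d-1}p_\perp=(1-u_n)\,d^dp,\qquad
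q_a+\frac{p_a}{p^+}\,q_n=i\frac{\partial}{\partial p_a}\Big|_{p^+}\equiv iD_a .
\ee
On a null plane the covariant centre is known to differ from the commuting light-front centre by the transverse spin \cite{lorce}. We need this as an operator identity in $d$ dimensions, so we derive it.

Put $\tilde K_j=E^{1/2}K_jE^{-1/2}=Ey_j+\sigma_j$. By (\ref{cancel}), $[y_i,\tilde K_j]=iu_iy_j$. The null rotations
\be
B_a=\tilde K_a-J_{an}=p^+\,iD_a+f\sigma_a-S_{an}
\ee
commute with each other by the Lorentz algebra, and they commute with $p^+$. They also satisfy
\[
[B_a,p_b]=ip^+\delta_{ab},\qquad [B_a,y_b]=-iu_by_a-i\delta_{ab}y_n,\qquad
[B_a,y_n]=i\frac{p^+}{E}\,y_a .
\]
Combining these three relations gives $[B_a,z_b]=0$.

The operators $b_a=B_a/p^+$ commute, and each is $iD_a$ plus a hermitian matrix. They define a flat unitary connection on every plane of constant $p^+$. There is hence a smooth unitary matrix $U(p)$, equal to $1$ at $p_\perp=0$, with $U^{-1}b_aU=iD_a$. This is the Melosh rotation \cite{melosh}.

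The difference $z_a-b_a$ is a matrix function which commutes with every $b_b$. So $U^{-1}(z_a-b_a)U$ is independent of $p_\perp$, and we may evaluate it at $p_\perp=0$. There $\sigma_a=p_nS_{an}$ and $(1+p^+)fp_n=1-p^+$, which gives
\[
z_a-b_a=\frac{1-(1+p^+)fp_n}{p^+}\,S_{an}=S_{an}.
\]
We conclude that
\be
U^{-1}z_aU=iD_a+S_{an}.
\ee

Now let $n=\pm e_m$, where $e_m$ is the $m$-th coordinate axis, and call the corresponding operators $z_a^\pm$. A Fourier transform in $p_\perp$ at fixed $p^+$ replaces $iD_a$ by a real number. The second form of (\ref{kappa}) then yields
\be
\int d^dp\,(1\mp u_m)\sum_{a<m}|z_a^\pm\psi|^2\ \ge\ \kappa_m\int d^dp\,(1\mp u_m)\,|\psi|^2 .
\label{null}
\ee

\subsection{From Two Null Planes to Equal Time}

The key observation is that the two inequalities (\ref{null}) add up to a statement about the equal-time couplings. We have $z_a^\pm=y_a\pm u_a(1\mp u_m)^{-1}y_m$. The weights in (\ref{null}) are exactly those which make the cross terms cancel, so that at each momentum
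\[
\half\sum_\pm(1\mp u_m)\,|z_a^\pm\psi|^2=|y_a\psi|^2+\frac{u_a^2}{1-u_m^2}\,|y_m\psi|^2 .
\]
The weights on the right of (\ref{null}) average to one. Summing over $a<m$ we find
\be
\sum_{i=1}^m\|y_i\psi\|^2\ \ge\ \kappa_m+\int d^dp\ \rho\,|y_m\psi|^2,\qquad
\rho=\frac{1-\sum_{i\le m}u_i^2}{1-u_m^2}>0 .
\label{rem}
\ee
The last integral is strictly positive. Indeed, $y_m\psi=0$ would make $|\psi|$ independent of $p_m$, which is impossible for a normalized state. This proves the lower bound in (\ref{minlength}), with strict inequality.

To see that the constant is optimal, take $\psi=\phi(p-\Lambda e_m)\chi$. Here $\phi$ is real, normalized and of compact support, and $\chi$ attains the minimum in (\ref{kappa}). As $\Lambda\to\infty$, $f\sigma_i\to S_{im}$ uniformly on the support of $\psi$. Hence
\[
(\Delta y_i)^2\ \longrightarrow\ \|\partial_i\phi\|^2+(\Delta_\chi S_{im})^2 .
\]
The first term tends to zero as $\phi$ is made wide. This completes the proof of (\ref{minlength}).

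For $m=d$ the remainder in (\ref{rem}) can be estimated explicitly. With $n=e_d$ we have $\rho=1/(1+p_\perp^2)$, which commutes with $y_n$. The commutator $[\rho^{1/2}y_n,p_n]=i\rho^{1/2}$ and Jensen's inequality give
\[
2\,\|\rho^{1/2}y_n\psi\|\,\Delta p_n\ \ge\ \la\rho^{1/2}\ra\ \ge\ (1+\la p_\perp^2\ra)^{-1/2}.
\]
Thus, for every spin and every choice of the axis $n$,
\be
(\Delta y)^2\ \ge\ \frac{\kappa_d}{M^2}+\frac{1}{4(\Delta p_n)^2\left(1+\la p_\perp^2\ra/M^2\right)} .
\ee
If $n$ points along $\la p\ra$, only variances appear in this relation.

\subsection{The Type IIA D-particle}

The constants (\ref{kappa}) for the three parts of the multiplet are computed in the appendix:
\be
\kappa_9({\bf 44})=2,\qquad \kappa_9({\bf 84})=\frac{47}{16},\qquad
\kappa_9({\bf 128})=\min_k\Big(k^2-k+7-\sqrt{4k^2-2k+16}\Big).
\label{kappas}
\ee
The last number lies between $2.718$ and $2.720$. The matrix in (\ref{kappa}) is block diagonal, so the constant for the whole multiplet is the smallest of the three. A single D-particle therefore obeys the optimal relation
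\be
\sum_{i=1}^9(\Delta y_i)^2\ >\ 2\,g_s^2\alpha' ,
\label{nine}
\ee
which involves the coordinates alone. On the other hand the $\bf 44$ contains a singlet of $Spin(8)$, so $\kappa_m=0$ for $m\le8$. Any eight coordinates can be made as sharp as we like, and the obstruction appears only with the ninth.

For the spinless particle considered in \cite{lm} we have $y_i=q_i$. In that case there is no minimal length, and the Heisenberg relation is uncorrected. The effect (\ref{nine}) is entirely due to the fermionic zero modes, which generate $V$.

\section{The Generalized Uncertainty Principle}

We now stay with the type IIA D-particle and include the momentum spread. The argument does not use section 4, and so gives a second derivation of the constant in (\ref{nine}). As in \cite{bb}, the problem is reduced to a radial one in momentum space.

\subsection{The Sharp Relation}

Write $p=rn$, where $n$ now varies over the sphere $S^8$. Let $w=E-1$, so that $r^2=w^2+2w$. Define
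\[
L^2=\sum_{i<j}L_{ij}^2,\qquad L\cdot S=\sum_{i<j}L_{ij}S_{ij},\qquad T=\sum_i(S_{ij}n_j)^2 .
\]
The vector $f\sigma_i=(w/r)S_{ij}n_j$ is tangent to the sphere and has no divergence. Squaring (\ref{ydef}) therefore gives
\be
y^2=q^2-2f\,L\cdot S+f^2r^2\,T=-\frac1{r^8}\,\partial_r\,r^8\partial_r+2+\frac{R}{r^2},
\label{ysq}
\ee
where the operator
\be
R=L^2-2w\,L\cdot S+w^2\,T-2r^2
\label{Rdef}
\ee
acts on $V$-valued functions on the sphere. In the appendix we decompose $R$ into blocks of size at most three, and prove that at every radius
\be
R\ \ge\ -\mu,\qquad \mu=\frac{34}{9}.
\label{Rbound}
\ee

For the radial part we may assume that $\psi$ vanishes near $p=0$, since such states are dense in the sense explained in section 4. For real $\beta$ and $\omega>0$, integration by parts gives
\be
0\le\Big\|\Big(\partial_r+\frac\beta r+\omega r\Big)\psi\Big\|^2
=\|\partial_r\psi\|^2+\beta(\beta-7)\la r^{-2}\ra+\omega^2\la r^2\ra-(9-2\beta)\,\omega .
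\label{radial}
\ee
Choose
\[
\beta=\frac72-\sqrt{\frac{49}{4}-\mu}=\frac72-\frac{\sqrt{305}}6 .
\]
Then $\beta(\beta-7)=-\mu$ and $9-2\beta=2c$. Equations (\ref{ysq}), (\ref{Rbound}) and (\ref{radial}) combine to
\be
\la y^2\ra+\omega^2\la p^2\ra\ \ge\ 2+2c\,\omega .
\ee
This is linear in the density matrix, so it also holds for mixed states. Setting $\omega=c/\la p^2\ra$ and restoring $M$ we obtain (\ref{main}).

\subsection{Optimality of the Constants}

Take spin in the $\bf 44$, and a fixed component of total angular momentum also in the $\bf 44$. The corresponding block of $R$ is (\ref{block44}) with $\lambda=18$. In an orthonormal basis $v_1,v_2,v_3$ it has
\[
R_{11}=4,\qquad R_{12}=-\sqrt{70}\,E,\qquad R_{22}=13+9E^2 .
\]
The vector $v=v_1+\sqrt{70}\,v_2/(9E)$ satisfies, at large $r$,
\[
\la v,Rv\ra=4-\frac{70}{9}+O(r^{-2})=-\mu+O(r^{-2}),\qquad |v|^2=1+O(r^{-2}),\qquad \partial_rv=O(r^{-2}).
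\]
Let $\psi\propto\phi(r/\Lambda)\,v$, with $\phi$ real, of compact support in $(0,\infty)$, and $\int\phi^2r^8dr=1$. Only even orbital momenta occur in this block, so $\la y_i\ra=\la p_i\ra=0$. As $\Lambda\to\infty$, equation (\ref{ysq}) gives
\be
\left[(\Delta y)^2-2\right](\Delta p)^2\ \longrightarrow\
\int\Big(\phi'^2-\frac{\mu}{r^2}\phi^2\Big)r^8dr\ \int r^2\phi^2\,r^8dr .
\ee
The function $\phi\propto r^{-\beta}e^{-r^2/2}$ saturates (\ref{radial}) at $\omega=1$, and for it both integrals equal $c$. Since $\beta<7/2$, it can be cut off at zero and at infinity with an arbitrarily small change in the integrals. Hence, for wave packets at rest with given $\Delta p$,
\be
\inf(\Delta y)^2=2\alpha_s'+\frac{c^2+o(1)}{(\Delta p)^2},\qquad \Delta p\to\infty .
\label{large}
\ee
Neither constant in (\ref{main}) can be increased.

\subsection{The First Correction to the Heisenberg Relation}

For small $\Delta p$ we study $H=y^2+\omega^2p^2$ at large $\omega$. By (\ref{ysq}),
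\[
H=H_0-2f\,L\cdot S+Z,\qquad H_0=q^2+\omega^2p^2,\qquad Z=f^2r^2T\ge0 .
\]
The eigenvalues of $H_0$ are $(9+2\nu)\omega$, where the integer $\nu$ is at least the orbital momentum $l$. Let $\Pi$ project on the ground states $e^{-\omega r^2/2}\chi$, $\chi\in V$.

At given $l$ the largest value of $2L\cdot S$ occurs when the orbital and spin highest weights add. It is $4l$, $2l$ and $3l$ in the $\bf 44$, $\bf 84$ and $\bf 128$. Since $f\le\half$, we have for $\omega>1$
\be
H_0-2f\,L\cdot S-9\omega\ \ge\ 2(\omega-1)(1-\Pi).
\ee
All three representations have $\sum_{i<j}S_{ij}^2=18$, so the average of $T$ over the sphere is $4$. It follows that $\Pi Z\Pi=\varepsilon\,\Pi$, with
\[
\varepsilon=4\la f^2r^2\ra=\frac{9}{2\omega}+O(\omega^{-2}),
\]
and that $\|Z\Pi\|=O(\omega^{-1})$. For a normalized state put $t=\|(1-\Pi)\psi\|$. Dropping the positive term $(1-\Pi)Z(1-\Pi)$ and minimizing over $t$, we get
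\be
\la H\ra-9\omega\ \ge\ \varepsilon(1-t^2)-2\|Z\Pi\|\,t+2(\omega-1)t^2\ \ge\ \varepsilon-O(\omega^{-3}).
\ee
Now choose $\omega=9/(2\la p^2\ra)$. The Gaussian ground states have this value of $\la p^2\ra$, and for them $\la H\ra=9\omega+\varepsilon$. The lower and upper bounds agree to the required order. For wave packets at rest we thus have
\be
\inf(\Delta y)^2=\frac{81}{4(\Delta p)^2}+\alpha_s'^2(\Delta p)^2+O\big(\alpha_s'^3(\Delta p)^4\big),\qquad \Delta p\to0 ,
\ee
which is (\ref{small}).

These Gaussians violate (\ref{old}) at small $\Delta p$ for any positive coefficient of the quadratic term. Replacing $p_i$ by $Mu_i$ only lowers their uncertainty product. At large $\Delta p$, equation (\ref{large}) shows that the minimal $\Delta y$ has no branch growing with $\Delta p$. At intermediate values the Gaussians give $(\Delta y)^2\le81/(4(\Delta p)^2)+4\alpha_s'$, because $fr<1$. Hence (\ref{main}) gives the minimal $\Delta y$ of a packet at rest to within a factor $\sqrt2$ for every $\Delta p$.

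\section{Conclusions and Discussion}

We have shown that the BPS spectrum and world-line covariance fix the quantum phase space of the couplings of a D-particle. We have found its minimal length, and its optimal uncertainty relation at both small and large momentum spread. Two suggestions of \cite{lm} turn out to be linked: the fermionic sector supplies spin, and spin produces an uncertainty relation among the coordinates. One brane in flat space is enough for this.

The widths found in \cite{ms} are those of a particular distribution of wormhole parameters. Our results show that they cannot be read as bounds on the individual operators $y_i$ in all states. For the sum over the nine coordinates there is such a bound, and it corresponds to $\eta=2$.

Equation (\ref{minlength}) also applies outside string theory. For a particle of spin $s$ in three space dimensions, $\kappa_3$ is the minimum of $(\Delta S_x)^2+(\Delta S_y)^2$. This is the planar squeezing constant of atom interferometry. It equals $1/4$ for $s=\half$ and $7/16$ for $s=1$, and it was found in \cite{he} to grow like $s^{2/3}$. The minimal length then grows like $s^{1/3}/M$, much more slowly than M{\o}ller's radius $s/M$.

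Our bounds concern the couplings defined by (B). Other notions of position behave differently. The Newton--Wigner operators $q_i$ can be arbitrarily sharp, and so can the Dirac probability density at positive energy \cite{bt}. With spin, however, the $q_i$ violate the boost relation in (\ref{ward}), so they do not label a boundary condition (\ref{bc}) on which all observers agree. The bounds also concern the preparation of states, and say nothing about the resolution of a given probe. At weak coupling they lie below the length $g_s^{1/3}\sqrt{\alpha'}$ found in the scattering of two D-particles \cite{dkps,liyoneya}.

Two problems remain open. We have not derived (B) from an explicit sum over surfaces, and it would be valuable to see $[y_i,y_j]$ emerge in a superstring version of the calculation of \cite{ss}. Moreover, symmetry does not fix the relative matrix coordinates of several branes. Optimal bounds for those will require their dynamics.

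\section*{Appendix: The $Spin(9)$ Matrices}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we prove (\ref{kappas}) and (\ref{Rbound}). The Casimir of the $Spin(9)$ representation of highest weight $(j_1,\dots,j_4)$ is $\sum_kj_k(j_k+9-2k)$. We omit trailing zeros in weights. The restriction to $Spin(8)$ contains, once each, the weights with $j_1\ge m_1\ge j_2\ge\dots\ge j_4\ge|m_4|$.

The matrix $T$ is $18$ minus the Casimir of the $Spin(8)$ which fixes $n$. Its eigenvalues are:
\begin{center}
\begin{tabular}{c|c|c}
$V$ & $Spin(8)$ content & $T$\\ \hline
$\bf 44$ & ${\bf 35};\ {\bf 8};\ {\bf 1}$ & $2;\ 11;\ 18$\\
$\bf 84$ & ${\bf 56};\ {\bf 28}$ & $3;\ 6$\\
$\bf 128$ & ${\bf 56}_s\oplus{\bf 56}_c;\ {\bf 8}_s\oplus{\bf 8}_c$ & $3;\ 11$
\end{tabular}
\end{center}
For the tensors, successive entries have one more index along $n$. The generator $S_{an}$ changes this number of indices by exactly one.

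\subsection*{The Constants $\kappa_9$}

Take $n=e_9$ and rotate the vector $k$ of (\ref{kappa}) to the eighth axis. We must minimize the lowest eigenvalue of $h=k^2-2kS_{89}+T$, which commutes with $Spin(7)$.

The $\bf 44$ contains one $\bf 27$, two $\bf 7$'s and three singlets of $Spin(7)$. On the singlets $S_{89}$ is tridiagonal, with zero diagonal and eigenvalues $0,\pm2$. The squares of its two independent entries add up to $4$. One of them is $\la S_{89}^2\ra=18/8$, evaluated in the $Spin(8)$ singlet. The blocks of $h-2$ are therefore
\[
k^2,\qquad
\begin{pmatrix}k^2&-2k\\-2k&k^2+9\end{pmatrix},\qquad
\begin{pmatrix}k^2&-\sqrt7\,k&0\\-\sqrt7\,k&k^2+9&-3k\\0&-3k&k^2+16\end{pmatrix}.
\]
The two determinants are $k^2(k^2+5)$ and $k^2(k^4+9k^2+32)$, and the smaller lower-right minors are positive. So $h\ge2$, and the value $2$ is reached at $k=0$.

The $\bf 84$ contains a $\bf 35$, a $\bf 7$ and two $\bf 21$'s. The lowest eigenvalues of $h$ on them are $k^2+3$, $k^2+6$ and $k^2+\frac92-\sqrt{\frac94+4k^2}$. The minimum is $47/16$.

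The $\bf 128$ contains two $\bf 48$'s and four $\bf 8$'s. The former have $T=3$ and $S_{89}=\pm\half$, and give the minimum $11/4$. The latter have $S_{89}=s\in\{\pm\half,\pm\frac32\}$ and $Spin(7)$ Casimir $21/4$. By the symmetry between directions 8 and 9,
\be
\la T\ra=s^2+\half\Big(18-s^2-\frac{21}4\Big),
\label{Ts}
\ee
which is $15/2$ for $|s|=\frac32$ and $13/2$ for $|s|=\half$. Since $T$ commutes with $e^{i\pi S_{89}}$, it couples only $s=\frac32$ to $s=-\half$, and $s=-\frac32$ to $s=\half$. Its eigenvalues $3$ and $11$ fix the squared off-diagonal entry to be $63/4$. Up to $k\to-k$, the lower eigenvalue of $h$ is then the function in (\ref{kappas}). Using $\sqrt x\le(x+16)/8$, this function is at least $k^2/2-3k/4+3\ge87/32>2.718$. At $k=3/4$ it equals $109/16-\sqrt{67}/2<2.720$.

\subsection*{The Operator $R$ on the Bosons}

Let $C=L^2+2L\cdot S+18$ be the Casimir of the total angular momentum, and put $N=T+L\cdot S$. Then
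\be
L^2=C-18+2T-2N,\qquad R=C-16+T+E^2(T-2)-2EN .
\label{RN}
\ee
By Frobenius reciprocity, a representation $J$ occurs in the $V$-valued functions on $S^8$ once for each $Spin(8)$ representation common to $J$ and $V$. These copies form a block, in which $T$ is diagonal. At a given point $n$ we have $N\psi=\sum_aS_{an}J_{an}\psi$, and the $J_{ij}$ commute with $T$. Hence $N$ connects only neighbouring values of $T$ in the table. Its entries are fixed, up to phases, by the eigenvalues $l(l+7)$ of $L^2$, where $l$ runs over the values with $J\subset(l)\otimes V$.

In a block of size one $N=0$, so $R=L^2+r^2(T-2)\ge0$. By the branching rule there are three families of larger blocks. Let $\lambda=j(j+7)$.

{\it Spin $\bf 44$, $J=(j)$.} For $j\ge2$ we have $l=j-2,j,j+2$. The matrix $L^2-\lambda$ has diagonal $(-14,4,18)$ and eigenvalues $-4j-10$, $0$ and $4j+18$. Call its squared off-diagonal entries $x_1$ and $x_2$. The characteristic polynomial gives $x_1+x_2=16\lambda-56$ and $14x_2-18x_1=1008$. Thus $x_1=7(\lambda-8)$, $x_2=9\lambda$, and
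\be
R=\begin{pmatrix}
\lambda-14&-E\sqrt{7(\lambda-8)}&0\\
-E\sqrt{7(\lambda-8)}&\lambda-5+9E^2&-3E\sqrt\lambda\\
0&-3E\sqrt\lambda&\lambda+2+16E^2
\end{pmatrix}.
\label{block44}
\ee
The first diagonal entry of $R+\mu$ is $\lambda-\frac{92}9$. This is at least $\frac79(\lambda-8)$, because $\lambda\ge18$. Eliminating the first row and column therefore subtracts at most $9E^2$ from the middle entry. The remaining $2\times2$ matrix is positive, since $16(\lambda-\frac{11}9)>9\lambda$ implies
\[
\Big(\lambda-\frac{11}9\Big)\Big(\lambda+\frac{52}9+16E^2\Big)>9\lambda E^2 .
\]
For $j=1$ we have $l=1,3$. The block is the lower-right $2\times2$ corner of (\ref{block44}) at $\lambda=8$, and the same inequality applies. So $R\ge-\mu$ in this family.

{\it Spin $\bf 44$, $J=(j,1)$, $j\ge2$.} Here $C=\lambda+6$ and $l=j\pm1$. The eigenvalues of $L^2$ differ by $4j+14$, which gives $N^2=\lambda-8$. The diagonal of $R$ is $(\lambda-8,\ \lambda+1+9E^2)$, and its determinant is $(\lambda-8)(\lambda+1+5E^2)$. So $R\ge0$.

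{\it Spin $\bf 84$, $J=(j,1,1)$, $j\ge1$.} Here $C=\lambda+10\ge18$ and $l=j\pm1$, which gives $N^2=C$. The diagonal of $R+3$ is $(C-10+E^2,\ C-7+4E^2)$. Its determinant is
\[
(C-10)(C-7)+(C-47)E^2+4E^4\ \ge\ 88-29E^2+4E^4\ >\ 0 .
\]
So $R\ge-3$.

\subsection*{The Operator $R$ on the Fermions}

We use ${\bf 9}\otimes{\bf 16}={\bf 128}\oplus{\bf 16}$. It shows that $(l)\otimes{\bf 128}$ contains only the representations
\[
(l\pm\tfrac32,\half,\half,\half),\qquad (l\pm\half,\half,\half,\half),\qquad (l\pm\half,\tfrac32,\half,\half),
\]
each at most once. The top one, $(l+\frac32,\half,\half,\half)$, has $2L\cdot S=3l$. All the others have $2L\cdot S\le l-2$. Since $R$ commutes with $n\to-n$, we may label blocks by $J$ and by the parity of $l$.

In a block with no top component we use $T\ge3$ in (\ref{Rdef}). This bounds $R$ below by a diagonal matrix, with entries at least
\[
l(l+7)-(l+2)w+w^2\ \ge\ l(l+7)-\tfrac14(l+2)^2\ \ge\ -1 .
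\]

Every other block is two-dimensional. It contains a top component $e$ of orbital momentum $l$, and one vector of orbital momentum $l+2$. We represent $e$ by $(n_1+in_2)^l\chi$, where $\chi$ has highest weight. In this state $\la n_in_j\ra$ is diagonal. Its entries are $(l+1)/(2l+9)$ for $i=1,2$, and $1/(2l+9)$ otherwise. The nine numbers $\sum_i\la\chi|S_{ij}^2|\chi\ra$ add up to $36$, and by (\ref{Ts}) those with $j=1,2$ equal $15/2$. Hence $\la e|T|e\ra=(15l+36)/(2l+9)$. Writing $T=3+8Q$, we see that $Q$ is a projector of rank one with
\[
\la e|Q|e\ra=\frac{9(l+1)}{8(2l+9)} .
\]

Since $L^2-2wL\cdot S=EL^2-w(C-18)$, the block is
\be
R=l(l+7)-(3l+4)w+w^2+G,\qquad G=2E(2l+9)\big(1-|e\ra\la e|\big)+8w^2Q .
\ee
The matrix $G$ is non-negative. Its determinant is $18E(l+1)w^2$, and its trace is at most $2E(2l+9+4w)$. Its lower eigenvalue is at least the determinant divided by the trace, so
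\be
G\ \ge\ \frac{9(l+1)\,w^2}{2l+9+4w}.
\ee

If $5w\ge2l+9$, then $G\ge(l+1)w$, and
\[
R\ \ge\ l(l+7)-(2l+3)w+w^2\ \ge\ 4l-\tfrac94 .
\]
If $5w<2l+9$, then $G\ge5(l+1)w^2/(2l+9)$, and
\[
R+3\ \ge\ \frac{7(l+2)}{2l+9}\,w^2-(3l+4)\,w+l^2+7l+3 .
\]
This quadratic in $w$ is positive, because
\[
28(l+2)(l^2+7l+3)-(3l+4)^2(2l+9)=10l^3+123l^2+228l+24>0 .
\]
Thus $R\ge-3$ on the fermions, and (\ref{Rbound}) holds on the whole multiplet.

\end{document}
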